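\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,cite,float,tikz,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\diss}{{\rm diss}}
\allowdisplaybreaks

\begin{document}
\onehalfspace

\title{The minimum size of connected $\alpha$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
A graph is $\alpha$-critical if the deletion of any edge increases its independence number.
We determine the minimum size of a connected $\alpha$-critical graph
of order $n$ and independence number $\alpha$ for all possible $n$ and $\alpha$.
It equals $t(n-1,\alpha)+n-\alpha$, where $t(n,\alpha)$ is Tur\'an's lower bound for arbitrary graphs.
For $n=k\alpha+1$ with $k\geq 3$, the extremal graphs are exactly the $(k+1)$-Ore graphs.
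We give two applications.
For $k\geq 3$, $\alpha\geq 2$, and $n>k\alpha$, the minimum size of a $k$-connected graph
of order $n$ and independence number $\alpha$ is $t(n,\alpha)+\lceil k\alpha/2\rceil$,
as conjectured by Bougard and Joret.
Every connected triangle-free subcubic graph $G$ with dissociation number $\diss(G)$
satisfies the sharp bound $12\alpha(G)\geq 7\diss(G)-2$,
which replaces a false conjecture of Bock, Pardey, Penso, and Rautenbach.\\[3mm]
{\bf Keywords:} Independent set, $\alpha$-critical graph, Tur\'an's theorem, Ore graph, dissociation set
\end{abstract}

\section{Introduction}

All graphs are finite and simple.
The order, the size, and the independence number of a graph $G$
are denoted by $n(G)$, $m(G)$, and $\alpha(G)$.
For integers $n\geq 0$ and $\alpha\geq 1$, let
$$t(n,\alpha)=\min\left\{\sum_{i=1}^{\alpha}\binom{q_i}{2}:
q_1,\ldots,q_\alpha\in\mathbb{N}_0\mbox{ and }q_1+\cdots+q_\alpha=n\right\}.$$
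By Tur\'an's theorem \cite{tu}, every graph $G$ of order $n$ and independence number $\alpha$ satisfies
\begin{equation}\label{eturan}
m(G)\geq t(n,\alpha),
\end{equation}
with equality only for disjoint unions of cliques.
There are two well known improvements of (\ref{eturan}).
Brouwer \cite{br} showed that $\lfloor n/\alpha\rfloor-1$ can be added to the right-hand side
if $V(G)$ is not the union of $\alpha$ cliques.
Answering a question of Ore \cite{or},
Christophe et al.~\cite{ch} and Gitler and Valencia \cite{giva}
showed that $\alpha-1$ can be added if $G$ is connected.
Ore's question has also been answered for $2$-connected graphs \cite{bojo,giva}.

A non-empty graph $G$ is {\it decomposable} if $V(G)$ has a partition into two non-empty sets $A$ and $B$
with $\alpha(G)=\alpha(G[A])+\alpha(G[B])$, and {\it indecomposable} otherwise \cite{erga,hapl}.
Splitting a graph $G$ as long as possible yields a {\it decomposition} of $G$,
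that is, indecomposable induced subgraphs $H_1,\ldots,H_c$, called {\it parts},
whose vertex sets partition $V(G)$ and whose independence numbers sum to $\alpha(G)$.
Thus, lower bounds on the independence number reduce to indecomposable graphs,
much as upper bounds on the chromatic number reduce to color-critical graphs.
Indecomposable graphs are clearly connected.
A graph $G$ is {\it $\alpha$-critical} if $\alpha(G-e)>\alpha(G)$ for every edge $e$ of $G$;
see \cite[Chapter 12]{lopl} for a survey.
Every connected $\alpha$-critical graph is indecomposable,
because deleting an edge between sets $A$ and $B$ as above would not increase the independence number.

Our main result determines how sparse these graphs can be.

\begin{theorem}\label{theorem1}
If $G$ is an indecomposable graph of order $n$ and independence number $\alpha$, then
\begin{equation}\label{emain}
m(G)\geq t(n-1,\alpha)+n-\alpha.
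\end{equation}
For all $\alpha\geq 1$ and $n\geq 2\alpha+1$, equality holds for some connected $\alpha$-critical graph.
\end{theorem}
Every connected $\alpha$-critical graph other than $K_1$ and $K_2$ satisfies $n\geq 2\alpha+1$ \cite{erga},
so Theorem \ref{theorem1} gives the minimum size for all possible parameters.
The bound (\ref{emain}) exceeds (\ref{eturan}) by at least
$(\alpha-1)(\lfloor n/\alpha\rfloor-1)$, the product of the two earlier improvements.
In complementary form, it states that a maximal $K_{r+1}$-free graph of order $n>r$
that is not the join of two smaller graphs has at most ${\rm ex}(n-1,K_{r+1})+r-1$ edges.

Since $\binom{q}{2}\geq 2q-3$ for every integer $q$, Theorem \ref{theorem1} implies
\begin{equation}\label{esparse}
4\alpha(G)\geq 3n(G)-m(G)-2\quad\mbox{for every indecomposable graph $G$.}
\end{equation}
If $G$ is subcubic, then (\ref{esparse}) gives $\alpha(G)\geq \frac{3}{8}n(G)-\frac{1}{2}$.
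By a long structural analysis of the $\alpha$-critical case,
Cames van Batenburg, Goedgebeur, and Joret \cite{cagojo}
proved $\alpha(G)\geq \frac{3}{8}n(G)$ for all triangle-free subcubic graphs that avoid six specific subgraphs.
For connected $\alpha$-critical graphs, (\ref{esparse}) recovers their bound up to the additive constant
and without excluding triangles.

If $\alpha$ divides $n-1$, then the extremal graphs for (\ref{emain}) are familiar from graph coloring.
An {\it Ore composition} of two disjoint graphs $F_0$ and $F_1$ is formed
by deleting an edge $xy$ of $F_0$ and a vertex $z$ of $F_1$,
and joining every former neighbor of $z$ to exactly one of $x$ and $y$,
using each of $x$ and $y$ at least once.
The {\it $(k+1)$-Ore graphs} form the smallest class
that contains $K_{k+1}$ and is closed under Ore compositions.

\begin{theorem}\label{theorem2}
Let $k\geq 3$ be an integer.
The indecomposable graphs $G$ with $n(G)=k\alpha(G)+1$ that satisfy (\ref{emain}) with equality
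are exactly the $(k+1)$-Ore graphs.
\end{theorem}
The proof of Theorem \ref{theorem1} needs only Hall's theorem,
while the proof of Theorem \ref{theorem2} also uses the results
of Kostochka and Yancey \cite{koya1,koya2} on color-critical graphs.

Applying Theorem \ref{theorem1} to the parts of a decomposition gives a bound for all graphs.

\begin{corollary}\label{corollary1}
If a graph $G$ of order $n$ and independence number $\alpha$ has a decomposition into $c$ parts,
and exactly $x$ edges of $G$ join distinct parts, then
$$m(G)-x\geq t(n-c,\alpha)+n-\alpha
\geq t(n,\alpha)+(\alpha-c)\left(\left\lfloor\frac{n}{\alpha}\right\rfloor-1\right).$$
\end{corollary}
Since $c\leq \alpha$, with equality only if all parts are complete,
Corollary \ref{corollary1} contains the bounds of Tur\'an and Brouwer.
Our first application is to Ore's question for $k$-connected graphs.
The following formula was conjectured by Bougard and Joret \cite{bojo}.
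Brouwer's bound yields it if $n$ is at least about $k\alpha^2/2$.

\begin{theorem}\label{theorem3}
For integers $k\geq 3$, $\alpha\geq 2$, and $n>k\alpha$,
the minimum size of a $k$-connected graph of order $n$ and independence number $\alpha$ is
$t(n,\alpha)+\left\lceil\frac{k\alpha}{2}\right\rceil$.
\end{theorem}
The conjecture in \cite{bojo} also has a part for $n\leq k\alpha$.
It concerns the existence of graphs attaining the trivial bound $\lceil kn/2\rceil$,
and we do not address it.

Our second application is the problem that led us to Theorem \ref{theorem1}.
A {\it dissociation set} is a set of vertices inducing a subgraph of maximum degree at most $1$,
and the {\it dissociation number} $\diss(G)$ is the largest cardinality of such a set in $G$.
Bock, Pardey, Penso, and Rautenbach \cite{bopapera} studied
when the bound $\alpha(G)\geq \frac{1}{2}\diss(G)$ can be strengthened.
They conjectured
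\begin{equation}\label{econj}
\alpha(G)\geq \frac{5}{8}\diss(G)-\frac{1}{4}
\end{equation}
for connected triangle-free subcubic graphs, and proved it for those that are bipartite or cubic.
The conjecture is false, and (\ref{esparse}) shows by how much it can fail.

\begin{theorem}\label{theorem4}
Let $G$ be a connected subcubic graph.
\begin{enumerate}[(i)]
\item If $\nu$ is the maximum number of disjoint odd cycles in $G$, then
$\alpha(G)\geq \frac{5}{8}\diss(G)-\frac{\nu+1}{4}$.
\item If $G$ is triangle-free, then $\alpha(G)\geq \frac{7}{12}\diss(G)-\frac{1}{6}$.
\end{enumerate}
Infinitely many connected triangle-free subcubic graphs attain both bounds.
\end{theorem}
Figure \ref{fig1} shows one of these graphs.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw (-0.5,0)--(0.5,0);
\foreach \s in {-1,1}{
\begin{scope}[xscale=\s]
\draw (0.5,0)--(1.3,0.7)--(2.3,0.45)--(2.3,-0.45)--(1.3,-0.7)--cycle;
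\draw (1.3,0.7)--(1.3,1.4)--(2.3,1.4);
\draw (1.3,-0.7)--(1.3,-1.4)--(2.3,-1.4);
\foreach \x/\y in {0.5/0,2.3/0.45,2.3/-0.45,1.3/1.4,2.3/1.4,1.3/-1.4,2.3/-1.4}
{\fill (\x,\y) circle (2.5pt);}
\foreach \y in {0.7,-0.7}{\draw[fill=white] (1.3,\y) circle (2.5pt);}
\end{scope}}
\end{tikzpicture}
\end{center}
\caption{The graph $G_1$ has independence number $8$,
and its $14$ black vertices form a dissociation set. Hence, it violates (\ref{econj}).}\label{fig1}
\end{figure}

\section{Proofs}\label{section2}

We first record some properties of $t(n,\alpha)$.
By strict convexity, the minimum in its definition is attained
exactly if the $q_i$ differ pairwise by at most $1$. This implies
\begin{equation}\label{et1}
t(n+1,\alpha)=t(n,\alpha)+\left\lfloor\frac{n}{\alpha}\right\rfloor
\quad\mbox{and}\quad
t(n+\alpha,\alpha)=t(n,\alpha)+n.
\end{equation}
Concatenating optimal sequences shows
\begin{equation}\label{et2}
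\sum_{i=1}^c t(n_i,\alpha_i)\geq t\left(\sum_{i=1}^c n_i,\sum_{i=1}^c\alpha_i\right).
\end{equation}

Next, we construct extremal graphs for (\ref{emain}).
Let $n\geq 2\alpha+1$, and let $q_1,\ldots,q_\alpha$ attain the minimum in the definition of $t(n-1,\alpha)$.
Every $q_i$ is at least $2$.
In the odd cycle $u_0w_1u_1w_2\ldots w_\alpha u_\alpha u_0$,
replace each $w_i$ by a clique $Q_i$ of order $q_i-1$ that is completely joined to $u_{i-1}$ and $u_i$.
The resulting graph is connected, has order $n$ and independence number $\alpha$, and its size is
$$1+\sum_{i=1}^\alpha\left(\binom{q_i}{2}+q_i-1\right)=t(n-1,\alpha)+n-\alpha.$$
After the deletion of an edge inside $Q_i$,
its two ends and one vertex from every other $Q_j$ form an independent set of order $\alpha+1$.
Every other edge lies on an induced cycle of length $2\alpha+1$,
so its deletion also creates such a set.
Hence, the graph is $\alpha$-critical.

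For the lower bound, we call a set $X$ of vertices of a non-empty graph $H$ {\it blocking}
if it meets every maximum independent set of $H$.
Let $h(H)$ be the minimum order of a blocking set in $H$, and note that $h(H)\geq 1$ and $h(K_1)=1$.
Let $H^X$ be obtained from $H$ by adding a new vertex with neighborhood $X$;
for a blocking set $X$, this is a special case of the $1$-join studied in \cite{vale}.

\begin{lemma}\label{lemma1}
Every indecomposable graph $H$ has the following properties.
\begin{enumerate}[(i)]
\item If $n(H)\geq 2$, then $\alpha(H-v)=\alpha(H)$ for every vertex $v$ of $H$.
\item The maximum degree of $H$ is at least $(n(H)-1)/\alpha(H)$.
\item If $X$ is a blocking set in $H$, then $H^X$ is indecomposable and $\alpha(H^X)=\alpha(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise, the sets $\{ v\}$ and $V(H)\setminus\{ v\}$ show that $H$ is decomposable.

(ii) Let $I$ be a maximum independent set,
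and let $F$ be the spanning subgraph of $H$ formed by the edges with an end in $I$.
Suppose that $V(H)$ has a partition into non-empty sets $A$ and $B$ with no edge of $F$ between them.
Every independent set in $H[A]$ remains independent when $I\cap B$ is added,
so $\alpha(H[A])=|I\cap A|$. Likewise, $\alpha(H[B])=|I\cap B|$, and $H$ is decomposable.
This contradiction shows that $F$ is connected.
Hence, the degrees of the vertices in $I$ sum to at least $n(H)-1$.

(iii) Let $z$ be the new vertex.
An independent set containing $z$ avoids $X$, and so has at most $\alpha(H)-1$ further vertices.
Thus, $\alpha(H^X)=\alpha(H)$.
Consider a partition of $V(H^X)$ into non-empty sets $A$ and $B$ with $z\in A$.
If $A=\{ z\}$, then $\alpha(H^X[A])+\alpha(H^X[B])=\alpha(H)+1$.
Otherwise, this sum is at least $\alpha(H[A\setminus\{ z\}])+\alpha(H[B])$,
which exceeds $\alpha(H)$ because $H$ is indecomposable.
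\end{proof}

The next lemma is the key step.
Let $(V_i)_{i\in J}$ be a partition of the vertex set of a graph $G$ into non-empty sets.
An edge is {\it crossing} if its ends lie in distinct sets $V_i$.
For $S\subseteq J$, let $E(S)$ be the set of crossing edges with at least one end in $\bigcup_{i\in S}V_i$.
Finally, let
$$b_i=h(G[V_i])-1\quad\mbox{and}\quad b(S)=\sum_{i\in S}b_i.$$
We use Hall's theorem in the same way as in the proof of Tarsi's lemma \cite{ahli},
which states that a minimal unsatisfiable formula has more clauses than variables.

\begin{lemma}\label{lemma2}
If $G$ is indecomposable and $|J|\geq 2$, then $|E(S)|\geq b(S)+1$ for every non-empty set $S\subseteq J$.
\end{lemma}
\begin{proof}
Suppose not, and let $S$ be an inclusionwise minimal non-empty set with $|E(S)|\leq b(S)$.
Let $F$ be a non-empty subset of $E(S)$,
and let $S_F$ be the set of all $i\in S$ such that $V_i$ contains an end of an edge in $F$.
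The set $S'=S\setminus S_F$ is a proper, possibly empty, subset of $S$, so $|E(S')|\geq b(S')$.
Since $F$ and $E(S')$ are disjoint subsets of $E(S)$, we have
$$|F|\leq |E(S)|-|E(S')|\leq b(S)-b(S')=b(S_F).$$
By Hall's theorem, applied with $b_i$ copies of each index $i\in S$,
we can select one end of every edge in $E(S)$ such that
all selected vertices lie in $A=\bigcup_{i\in S}V_i$, and at most $b_i$ of them lie in $V_i$.

Since $b_i<h(G[V_i])$, there is, for every $i\in S$,
a maximum independent set $I_i$ of $G[V_i]$ that contains no selected vertex.
Let $I=\bigcup_{i\in S}I_i$.
Every edge in $E(S)$ has an end in $A\setminus I$.
Therefore, $I$ is independent and has no neighbor outside of $A$.
For any $j\in S$, we obtain
$$\alpha(G)\geq \sum_{i\in S}\alpha(G[V_i])+\alpha(G-A)\geq \alpha(G[V_j])+\alpha(G-V_j),$$
where the graph without vertices has independence number $0$.
Since $|J|\geq 2$, it follows that $G$ is decomposable, a contradiction.
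\end{proof}

As in \cite{giva}, the induction below deletes a vertex $v$.
The difficulty is that $G-v$ may fall into many parts.
By Lemma \ref{lemma2}, there are then enough crossing edges
to pay for giving every part its own substitute for $v$.

\begin{proof}[Proof of Theorem \ref{theorem1}]
In view of the above construction, it remains to prove (\ref{emain}).
We use induction on $n$. For $n=1$, both sides are $0$.
Now, let $n\geq 2$.
By Lemma \ref{lemma1}(i), we have $\alpha(G-v)=\alpha$ for every vertex $v$.

First, suppose that $G-v$ is indecomposable for every vertex $v$.
By Lemma \ref{lemma1}(ii), some vertex $v$ has degree at least
$\left\lceil\frac{n-1}{\alpha}\right\rceil=\left\lfloor\frac{n-2}{\alpha}\right\rfloor+1$.
Induction and (\ref{et1}) give
$$m(G)\geq t(n-2,\alpha)+(n-1-\alpha)+\left\lfloor\frac{n-2}{\alpha}\right\rfloor+1=t(n-1,\alpha)+n-\alpha.$$

Next, let $v$ be any vertex for which $G-v$ is decomposable,
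and let $H_1,\ldots,H_c$ be a decomposition of $G-v$, where $c\geq 2$.
For $i\in [c]=\{ 1,\ldots,c\}$,
let $V_i=V(H_i)$, $n_i=n(H_i)$, and $\alpha_i=\alpha(H_i)$,
and let $X_i$ be any minimum blocking set in $H_i$.
The $n_i$ sum to $n-1$, and the $\alpha_i$ sum to $\alpha$.
By Lemma \ref{lemma1}(iii), the graph $H_i^{X_i}$ is indecomposable and has independence number $\alpha_i$.
Its size is $m(H_i)+h(H_i)$, and, since $c\geq 2$, its order $n_i+1$ is less than $n$.
Let $V_0=\{ v\}$ and $J=\{ 0,1,\ldots,c\}$, so that $b_0=0$.
Using in turn Lemma \ref{lemma2}, induction, and (\ref{et2}), we obtain
\begin{equation}\label{echain}
\begin{aligned}
m(G)=|E(J)|+\sum_{i=1}^c m(H_i)
&\geq 1+\sum_{i=1}^c\Big(m\big(H_i^{X_i}\big)-1\Big)\\
&\geq 1+\sum_{i=1}^c\big(t(n_i,\alpha_i)+n_i-\alpha_i\big)\\
&\geq t(n-1,\alpha)+n-\alpha,
\end{aligned}
\end{equation}
as required.
\end{proof}

We defer the analysis of equality in (\ref{echain}), which proves Theorem \ref{theorem2},
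until after the applications. It does not depend on them.

\begin{proof}[Proof of Corollary \ref{corollary1}]
The first inequality follows by summing (\ref{emain}) over the parts and using (\ref{et2}).
Since $c\leq\alpha$, the identities in (\ref{et1}) give
\begin{equation}\label{eexcess}
t(n-c,\alpha)+n-\alpha-t(n,\alpha)=t(n-c,\alpha)-t(n-\alpha,\alpha)
=\sum_{N=n-\alpha}^{n-c-1}\left\lfloor\frac{N}{\alpha}\right\rfloor.
\end{equation}
The last sum has $\alpha-c$ terms, each at least $\lfloor n/\alpha\rfloor-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
Let $G$ be a $k$-connected graph of order $n$ and independence number $\alpha$,
and consider a decomposition of $G$ into $c$ parts.
If $c\geq 2$, then at least $k$ edges leave each part, and Corollary \ref{corollary1} gives
$$m(G)-t(n,\alpha)\geq \frac{kc}{2}+(\alpha-c)(k-1)\geq \frac{k\alpha}{2}.$$
If $c=1$, then Corollary \ref{corollary1} gives $m(G)-t(n,\alpha)\geq (\alpha-1)(k-1)$,
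and we claim that this inequality is strict.
For $n\geq k\alpha+2$, the term with $N=n-2$ in (\ref{eexcess}) is at least $k$.
For $n=k\alpha+1$, equality would force $G$ to be a $(k+1)$-Ore graph by Theorem \ref{theorem2}.
This is impossible, because $G$ is $3$-connected and not complete,
while the two vertices $x$ and $y$ separate every Ore composition of $(k+1)$-Ore graphs.
Hence,
$$m(G)-t(n,\alpha)\geq (\alpha-1)(k-1)+1=\frac{k\alpha}{2}+\frac{(\alpha-2)(k-2)}{2}\geq \frac{k\alpha}{2}.$$
Since $m(G)$ is an integer, the lower bound follows.

The upper bound is a standard construction.
Let $M$ be the multigraph on $\mathbb{Z}_\alpha$ that receives, for every $i$,
a bundle of $\lfloor k/2\rfloor$ edges between $i$ and $i+1$.
If $k$ is odd, then we also add a {\it diagonal} between $i$ and $i+\lfloor\alpha/2\rfloor$
for $0\leq i<\lceil\alpha/2\rceil$.
The multigraph $M$ has $\lceil k\alpha/2\rceil$ edges,
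and all its degrees are $k$, except for at most one degree $k+1$.
Every edge cut contains at least two bundles,
and at least four unless its two sides are cyclic intervals.
If $k$ is odd and the sides are cyclic intervals, then a diagonal leaves the smaller side.
Thus, $M$ is $k$-edge-connected.

Replace the vertices of $M$ by disjoint cliques
of orders $\lfloor n/\alpha\rfloor\geq k$ or $\lceil n/\alpha\rceil\geq k+1$ with $n$ vertices in total,
using a largest clique for a vertex of maximum degree.
Realize the edges of $M$ by a matching between the corresponding cliques.
The resulting graph has $t(n,\alpha)+\lceil k\alpha/2\rceil$ edges.
Deleting fewer than $k$ vertices leaves every clique non-empty and destroys fewer than $k$ matching edges,
so the graph is $k$-connected.
Choosing, for every $i$, the end in the $i$-th clique of one edge from the $i$-th bundle
gives an independent set. Hence, the independence number is $\alpha$.
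\end{proof}

For the dissociation number, the special case (\ref{esparse}) of Theorem \ref{theorem1} suffices.

\begin{proof}[Proof of Theorem \ref{theorem4}]
Let $D$ be a maximum dissociation set in $G$.
At most $|D|/2$ edges lie inside $D$, and every other edge has an end outside of $D$.
Hence, $m(G)\leq \frac{1}{2}|D|+3(n(G)-|D|)$, that is, $3n(G)-m(G)\geq \frac{5}{2}|D|$.

Let $H_1,\ldots,H_c$ be a decomposition of $G$.
Call a part {\it large} if it is neither $K_1$ nor $K_2$, and let $s$ be the number of large parts.
The quantity $3n(H_i)-m(H_i)-1$ is at most $4\alpha(H_i)$ for $K_1$ and $K_2$,
and, by (\ref{esparse}), at most $4\alpha(H_i)+1$ for every large part.
Since $G$ is connected, at least $c-1$ edges join distinct parts. Therefore,
\begin{equation}\label{ediss}
4\alpha(G)+s\geq \sum_{i=1}^c\big(3n(H_i)-m(H_i)-1\big)\geq 3n(G)-m(G)-1\geq \frac{5}{2}|D|-1.
\end{equation}
By K\H{o}nig's theorem, the vertex set of a bipartite graph $H$ has a partition into $\alpha(H)$ cliques.
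Hence, no large part is bipartite. This gives $s\leq\nu$, and (i) follows from (\ref{ediss}).

Now, let $G$ be triangle-free, and let $D_i=D\cap V(H_i)$.
We have $|D_i|\leq 2\alpha(H_i)$, and equality requires that $D_i$ induces a matching with $\alpha(H_i)$ edges.
Suppose that this happens in a large part $H_i$.
Since $H_i$ is connected, it has a vertex $u$ outside of $D_i$.
Every edge of the matching has an end that is not adjacent to $u$.
One such end from each edge, together with $u$,
gives an independent set of order $\alpha(H_i)+1$ in $H_i$, a contradiction.
Summing over the parts, we obtain $s\leq 2\alpha(G)-|D|$.
Now, (\ref{ediss}) gives $6\alpha(G)\geq \frac{7}{2}|D|-1$, which is (ii).

For the last statement, let $G_0$ be a copy of $K_2$ with both vertices black.
To obtain $G_{\ell+1}$ from $G_\ell$,
add two $5$-cycles $uapqbu$ and $u'a'p'q'b'u'$, the edge $uu'$, and three copies of $K_2$.
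Join $a$ to a black vertex of degree $1$ in $G_\ell$,
and join $b$, $a'$, and $b'$ to one vertex of the first, second, and third new copy of $K_2$, respectively.
Color all new vertices except $a$, $b$, $a'$, and $b'$ black; see Figure \ref{fig1}.
The graph $G_\ell$ is connected, triangle-free, and subcubic, and has $\nu=2\ell$.
Its $12\ell+2$ black vertices form a dissociation set.
It is covered by $2\ell$ copies of $C_5$ and $3\ell+1$ copies of $K_2$, so $\alpha(G_\ell)\leq 7\ell+1$.
Consequently, $G_\ell$ attains both bounds.
\end{proof}

We turn to Theorem \ref{theorem2}. Fix $k\geq 3$, and let
$$\beta=\frac{1}{k}\left(\binom{k+1}{2}-1\right)=\frac{(k+2)(k-1)}{2k}.$$
For $n=k\alpha+1$, the right-hand side of (\ref{emain}) equals $\beta(n-1)+1$.
Both $n(F)-1$ and $m(F)-1$ are additive under Ore compositions,
so every $(k+1)$-Ore graph $F$ satisfies
\begin{equation}\label{eore}
m(F)=\beta(n(F)-1)+1.
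\end{equation}
A graph is {\it $(k+1)$-color-critical} if it is not $k$-colorable but all its proper subgraphs are.

\begin{theorem}[Kostochka and Yancey \cite{koya1,koya2}]\label{theoremky}
For $k\geq 3$, every $(k+1)$-color-critical graph $F$ satisfies $m(F)\geq \beta(n(F)-1)+1$,
with equality only if $F$ is a $(k+1)$-Ore graph.
\end{theorem}
We also need the following known property of Ore graphs, cf.~\cite{koya2}, and include its short proof.

\begin{lemma}\label{lemma3}
If $F$ is a $(k+1)$-Ore graph and $R$ is a non-empty proper subset of $V(F)$,
then $m(F[R])\leq \beta(|R|-1)$.
\end{lemma}
\begin{proof}
Let $p_F(R)=\beta(|R|-1)+1-m(F[R])$. By (\ref{eore}), we have $p_F(V(F))=0$.
We show $p_F(R)\geq 1$ by induction on $n(F)$.
For $F=K_{k+1}$, this follows from $|R|/2\leq k/2\leq\beta$.
Now, let $F$ be an Ore composition of $(k+1)$-Ore graphs $F_0$ and $F_1$,
with $x$, $y$, and $z$ as in the definition.
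Let $R_0=R\cap V(F_0)$ and $R_1=R\setminus R_0$.
If $x,y\not\in R$, then no edge joins $R_0$ and $R_1$,
and it suffices to apply induction to those of the two sets that are non-empty.
By symmetry, we may therefore assume $x\in R$.
Let $p_0=p_{F_0}(R_0)$ and $p_1=p_{F_1}(R_1\cup\{ z\})$. By induction, both are non-negative.
If $y\in R$, then $p_F(R)=p_0+p_1\geq 1$, because $R_0\not=V(F_0)$ or $R_1\cup\{ z\}\not=V(F_1)$.
If $y\not\in R$, then $p_F(R)=p_0+p_1+d-1$, where $d$ is the number of neighbors of $y$ in $R_1$.
Here, $p_0\geq 1$. Furthermore, $d\geq 1$ if $R_1\cup\{ z\}=V(F_1)$, and $p_1\geq 1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
An Ore composition of connected $\alpha$-critical graphs $F_0$ and $F_1$ of order at least $3$
is a connected $\alpha$-critical graph with independence number $\alpha(F_0)+\alpha(F_1)$;
see \cite{we} or \cite[Section 2]{cagojo}.
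Hence, every $(k+1)$-Ore graph $F$ is indecomposable and satisfies $n(F)=k\alpha(F)+1$.
By (\ref{eore}), it attains (\ref{emain}).

For the converse, let $G$ be indecomposable with independence number $\alpha$,
order $n=k\alpha+1$, and size $\beta(n-1)+1$. We use induction on $n$.
Since $n>k\alpha$, the graph $G$ is not $k$-colorable,
and so it has a $(k+1)$-color-critical subgraph $G'$. Let $U=V(G')$.
If $U=V(G)$, then Theorem \ref{theoremky} implies that $G=G'$ and that $G$ is a $(k+1)$-Ore graph.
We therefore assume $U\not=V(G)$, and derive a contradiction.

Since $G$ is connected, some vertex $v$ in $U$ has a neighbor outside of $U$.
The minimum degree of $G'$ is at least $k$, so the degree of $v$ in $G$ is at least $k+1$.
If $G-v$ were indecomposable, then Lemma \ref{lemma1}(i), Theorem \ref{theorem1}, and (\ref{et1}) would give
$$m(G)\geq t(n-2,\alpha)+(n-1-\alpha)+k+1=t(n-1,\alpha)+n-\alpha+1.$$
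Hence, $G-v$ is decomposable. We use the notation of (\ref{echain}) for this vertex $v$.
All three inequalities in (\ref{echain}) are equalities, whichever minimum blocking sets $X_i$ are chosen.
The first gives
\begin{equation}\label{etight}
|E(J)|=b(J)+1.
\end{equation}
The third gives $n_i=k\alpha_i$ for every $i\in [c]$,
because $k,\ldots,k$ is the only optimal sequence for $t(k\alpha,\alpha)$.
By the second and by induction,
\begin{equation}\label{eparts}
\mbox{$H_i^X$ is a $(k+1)$-Ore graph for every $i\in [c]$ and every minimum blocking set $X$ in $H_i$.}
\end{equation}
For $j\in [c]$, call an orientation of the crossing edges {\it $j$-heavy}
if exactly $b_j+1$ arcs have their head in $V_j$,
and exactly $b_i$ arcs have their head in $V_i$ for every $i\in J\setminus\{ j\}$.
In particular, $v$ is not a head.

\begin{claim}\label{claim1}
For every $j\in [c]$, there is a $j$-heavy orientation.
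In every such orientation, the heads in $V_j$ are distinct and form a minimum blocking set in $H_j$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim1}]
By Lemma \ref{lemma2} and Hall's theorem, there are disjoint sets $E_i\subseteq E(\{ i\})$ for $i\in J$
with $|E_j|=b_j+1$ and $|E_i|=b_i$ for $i\not=j$.
By (\ref{etight}), they partition $E(J)$.
Orienting the edges in each $E_i$ towards $V_i$ gives a $j$-heavy orientation.

Consider any $j$-heavy orientation.
For $i\not=j$, there are too few heads in $V_i$ to form a blocking set in $G[V_i]$.
If the heads in $V_j$ do not form a blocking set either,
then every $G[V_i]$ with $i\in J$ has a maximum independent set that contains no head.
The union of these sets is independent and has order $\alpha+1$, which is impossible.
Since exactly $h(H_j)$ arcs have their head in $V_j$, the claim follows.
\end{proof}

\begin{claim}\label{claim2}
In a $j$-heavy orientation, for every $i\in [c]\setminus\{ j\}$,
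the heads in $V_i$ are distinct and form a proper subset of a minimum blocking set in $H_i$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim2}]
Contracting each of $V_0,\ldots,V_c$ turns the orientation into a directed multigraph on $J$.
Let $S$ be the set of indices from which $j$ cannot be reached by a directed path.
Every arc with an end in $S$ has its head in $S$, and $j\not\in S$.
Thus, $|E(S)|=b(S)$, and $S$ is empty by Lemma \ref{lemma2}.
Reversing a directed path from $i$ to $j$ gives an $i$-heavy orientation,
in which the arcs with head in $V_i$ are the previous ones and one further arc.
Now, apply Claim \ref{claim1} to this orientation.
\end{proof}

For $i\in [c]$, let $U_i=U\cap V_i$.
Since $v\in U$ and $U\not=V(G)$, there is some $j\in [c]$ with $U_j\not=V_j$.
Fix a $j$-heavy orientation, and let $Y_i$ be the set of heads in $V_i$.
By the two claims, distinct arcs have distinct heads,
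and there are minimum blocking sets $X_i$ in $H_i$ with $Y_j=X_j$ and $Y_i\subsetneq X_i$ for $i\not=j$.
We show that
\begin{equation}\label{elocal}
m(G[U_i])+|Y_i\cap U_i|\leq \beta|U_i|\quad\mbox{for every $i\in [c]$.}
\end{equation}
By (\ref{eparts}), the graph $H_i^{X_i}$ is a $(k+1)$-Ore graph.
If $U_i\not=V_i$, then Lemma \ref{lemma3}, applied to $U_i$ together with the new vertex of $H_i^{X_i}$,
gives $m(G[U_i])+|X_i\cap U_i|\leq\beta|U_i|$.
If $U_i=V_i$, then $i\not=j$, and (\ref{eore}) gives
$m(H_i)+|Y_i|\leq m\big(H_i^{X_i}\big)-1=\beta|U_i|$.
This proves (\ref{elocal}).

Every crossing edge of $G[U]$ is determined by its head, which lies in some $Y_i\cap U_i$.
Summing (\ref{elocal}) over $i\in [c]$, we obtain
$$m(G')\leq m(G[U])\leq \beta\sum_{i=1}^c|U_i|=\beta(n(G')-1),$$
contrary to Theorem \ref{theoremky}.
\end{proof}

If $\alpha$ does not divide $n-1$, then Ore compositions of complete graphs
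need not be the only extremal graphs for (\ref{emain}).
For instance, replacing two antipodal vertices of the $3$-cube by triangles
gives a $3$-connected cubic $\alpha$-critical graph
with $n=12$, $\alpha=4$, and $18=t(11,4)+8$ edges.
We leave the description of all extremal graphs for such parameters as an open problem.

\end{document}
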